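\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathsf H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}
\title{\bf Sharp Gaussian Approximation for High-Dimensional $U$-statistics of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error, over rectangles, of the Gaussian approximation to $p$ $U$-statistics of any fixed order based on $n$ independent observations. The kernels may depend on $n$ and on the indices, no Hoeffding component has to dominate, the covariance matrix may be singular, and only second moments are assumed. The bound is linear in operator norms and Lindeberg-type norms of the kernels, and none of its powers of $\log(np)$ can be lowered. It removes the $n^{-1/4}$ barrier in the bounds of Imai and Koike. For sums of bounded vectors with $p$ at least a power of $n$, it also removes the logarithmic gap left by Chernozhukov, Chetverikov, Kato and Koike.
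\end{abstract}

\section{Introduction}

Many kernel-based estimators and test statistics are $U$-statistics whose kernels change with the sample size $n$. With a small bandwidth, several Hoeffding components can contribute to the limit at once \cite{CCJ}. Simultaneous inference on $p$ such statistics needs a Gaussian approximation that is uniform over rectangles and allows $p\gg n$. Imai and Koike \cite{IK} established approximations of this kind. Their error bounds, however, are never smaller than a multiple of $n^{-1/4}$, and the sharper of their two main theorems is confined to order two.

In this paper we prove that, for every order $r$, the error is at most
\[
C_r\,g\sum_{a=1}^r\sum_{s=0}^a\{\log(np)\}^{(a+s)/2}\Delta_{a,s}.
\]
Here $g\le\sqrt{2\log(2p)}$ is the expected maximum of the standardized Gaussian vector, $\Delta_{a,0}$ is an operator norm of the Hoeffding kernels of order $a$, and $\Delta_{a,s}$ for $s\ge1$ is the size of their $L^2$ norm when $s$ arguments are held fixed. Examples show that each exponent is the smallest possible. For the average density estimator studied in \cite{IK}, the error becomes $n^{-1/2}+(n^2h_n)^{-1/2}$ up to logarithmic factors.

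\paragraph{Related Literature and Technical Contributions:}
Gaussian approximation with logarithmic dependence on $p$ goes back to \cite{CCK13}. It was extended to non-degenerate $U$-statistics in \cite{Chen} and to homogeneous sums in \cite{Koike}. Following \cite{IK}, Imai \cite{Imai} treated index-dependent kernels of order two, and Cai and Hu \cite{CH} approximated degenerate statistics of order two by a Gaussian chaos.

For sums of independent vectors, the rate has recently been improved. Aronow and Lopatto \cite{AL} obtained the optimal bound for bounded summands with a non-degenerate covariance matrix. Without a covariance restriction, Gao and Zhang \cite{GZ} reached $n^{-1/3}$, and \cite{CCKK,LM} reached $n^{-1/2}$ up to logarithmic factors. To our knowledge, no such result was available for $U$-statistics without a dominant linear part. As in \cite{GZ,CCKK}, we control two derivative directions by a matrix estimate that does not depend on the rank. As in \cite{CCKK}, we use logistic smoothing and Nazarov's geometry \cite{Naz}, and we retain $g$.

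Our main tool is Theorem \ref{thm:poincare}, a second-order Poincar\'e inequality in the spirit of Chatterjee \cite{Cha}. Its proof has two new ingredients. First, the derivatives of a smoothed orthant are log-concave, and their logarithmic Hessians are stable under small shifts. We deduce this from a variational formula of the type used by Ball, Barthe and Naor \cite{BBN}. It allows us to replace a random covariance matrix by its mean. Second, the interpolation error is then essentially a Fisher information. We cancel it by shifting each face of the orthant in proportion to the logarithm of its weight.

\paragraph{Organization:}
Section \ref{sec:main} states the results and gives an illustration, and Section \ref{sec:end} discusses what remains open. Appendix \ref{app:main} presents the building blocks and derives the main results from them. Appendix \ref{app:aux} proves the building blocks.

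\paragraph{General notation and convention:}
We assume $n,p\ge3$ and put $[n]=\{1,\dots,n\}$ and $L=\log(np)$. The distance $\rho(U,V)$ is the supremum of $|\pr(U\in A)-\pr(V\in A)|$ over rectangles $A\subset\R^p$. The vectors $e_k$ form the standard basis, $\one=(1,\dots,1)^\top$, and $\partial_b$ is the derivative along $b$. For matrices, $A[h,b]=h^\top Ab$, $A[h]=A[h,h]$, $\langle\cdot,\cdot\rangle$ is the trace inner product, and $\preceq$ is the positive semidefinite order. The $L^q(\pr)$ norm is $\|\cdot\|_q$. Positive constants $c,C$, and those implied by $O(\cdot)$ in the appendices, depend only on the order of the statistics.

\section{Main results}\label{sec:main}

\subsection{$U$-statistics related notation}

Let $X_1,\dots,X_n$ be independent random elements of $(S,\mathcal S)$ with laws $P_1,\dots,P_n$. To let kernels depend on the indices, put $T=[n]\times S$, $\mu=\sum_i\delta_i\otimes P_i$ and $\hat X_i=(i,X_i)$. A \emph{kernel of order $a$} is a symmetric $f\in L^2(\mu^a)$ that vanishes whenever two arguments carry the same index. It generates
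\[
J_a(f)=\sum_{i_1<\dots<i_a}f(\hat X_{i_1},\dots,\hat X_{i_a}).
\]
It is \emph{degenerate} if $\int f((i,x),\cdot)P_i(dx)=0$ for all $i$, and then $\Var J_a(f)=\|f\|_{L^2}^2/a!$. Centering a kernel in each argument defines the orthogonal projection $\Pi$ onto degenerate kernels.

For $1\le b<a$, the function $f$ defines an integral operator from $L^2(\mu^b)$ to $L^2(\mu^{a-b})$. We write $\|f\|_{\op}$ for the largest norm of these operators, with $\|f\|_{\op}=0$ if $a=1$. The same notation is used for functions in $L^2(P^a)$.

\subsection{Main results}

Consider the random vector $W$ with coordinates
\[
W_j=\sum_{a=1}^rJ_a(f_{j,a}),\qquad\sigma_j^2=\Var W_j>0,\qquad j\in[p],
\]
where the $f_{j,a}$ are degenerate kernels. By the Hoeffding decomposition, this covers all centered square-integrable $U$-statistics of order at most $r$, including weighted, incomplete and multi-sample ones. Let $Z\sim N(0,\Cov W)$ and $g=\E\max_j|Z_j|/\sigma_j$. For $1\le s\le a$ and $\omega\in T^s$, define
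\[
F_{a,s}(\omega)=\max_{j\in[p]}\frac{\|f_{j,a}(\omega,\cdot)\|_{L^2(\mu^{a-s})}}{\sigma_j},
\]
and set
\[
\Delta_{a,0}=\max_{j\in[p]}\frac{\|f_{j,a}\|_{\op}}{\sigma_j},\qquad
\Delta_{a,s}=\min\Big\{\tau\ge0:\int_{\{F_{a,s}>\tau\}}F_{a,s}^2\,d\mu^s\le\tau^2\Big\}.
\]
Markov's inequality gives
\begin{equation}\label{eq:Lq}
\Delta_{a,s}\le\|F_{a,s}\|_{L^q(\mu^s)}\qquad\text{for every }q\in[2,\infty].
\end{equation}

\begin{theorem}\label{thm:main}
There is a constant $C_r$, depending only on $r$, such that
\[
\rho(W,Z)\le C_r\,g\,\Lambda,\qquad\text{where }\Lambda=\sum_{a=1}^r\sum_{s=0}^aL^{(a+s)/2}\Delta_{a,s}.
\]
\end{theorem}

We next specialize to the setting of \cite{IK}. There the $X_i$ have a common law $P$, and $W_j$ is the centered version of $\sum_{i_1<\dots<i_r}\psi_j(X_{i_1},\dots,X_{i_r})$ for a symmetric $\psi_j\in L^2(P^r)$, with $r\le n$. Let $\pi_a\psi_j$ be the Hoeffding projection of order $a$, and let $P^k$ denote integration over $k$ arguments.

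\begin{corollary}\label{cor:iid}
In this setting, Theorem \ref{thm:main} holds with
\[
\Delta_{a,0}\le n^{r-\frac a2}\max_j\frac{\|\pi_a\psi_j\|_{\op}}{\sigma_j},\qquad
\Delta_{a,s}\le n^{r-\frac{a+s}2+\frac sq}\bigg\|\max_j\frac{\sqrt{P^{a-s}(|\pi_a\psi_j|^2)}}{\sigma_j}\bigg\|_{L^q(P^s)}
\]
for $1\le s\le a$ and every $q\in[2,\infty]$.
\end{corollary}

\begin{rmk}[Comparison to \cite{IK}]
Let $r=2$, and read $\log p$ as $L$ in the quantities defined in \cite[Section 2.2]{IK}. In their notation, Corollary \ref{cor:iid} and $g\le C\sqrt L$ give
\[
\rho(W,Z)\le CL^{3/2}n\max_j\frac{\|\pi_2\psi_j\|_{\op}}{\sigma_j}
+C\Big\{\big(\Delta^{(2)}_{2,q}(1)+\Delta^{(4)}_{2,q}(2)+\Delta^{(5)}_{2,q}(2)\big)L^5\Big\}^{1/4}.
\]
The first term is at most $C(\Delta_1^{(0)}L^3)^{1/2}$, because the squared norm of a symmetric operator is at most the Hilbert--Schmidt norm of its square. So six of the ten terms in \cite[Theorem 2]{IK} are deleted, a seventh is reduced, and $q\ge4$ is relaxed to $q\ge2$. The deleted terms include $\Delta^{(1)}_{2,*}(1)$ and $\Delta_{2,*}^{(2)}(2)$. Their sum is at least $c/n$ by Jensen's inequality and the variance decomposition, which causes the $n^{-1/4}$ barrier. The quantity $\max_a\Delta_2(a)$ in \cite[Theorem 1]{IK} has the same lower bound.
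\end{rmk}

\begin{rmk}[Sums of independent vectors]
Let $r=1$ and $\sigma_j=1$, and let the summands be bounded by $\delta$ in the maximum norm. Theorem \ref{thm:main} gives $\rho(W,Z)\le Cg\delta\log(np)$. Theorem 1 of \cite{CCKK} gives
\[
Cg\delta\log(ep)\Big\{1+\log_+\frac1{\delta\sqrt{\log(ep)}}\Big\}^{1/2}.
\]
That paper proves lower bounds of order $g\delta\log(ep)$ and asks whether the last factor can be removed. We obtain a positive answer whenever $p\ge n^\epsilon$ for a fixed $\epsilon>0$.
\end{rmk}

The next result shows that Theorem \ref{thm:main} is sharp, already in the setting of Corollary \ref{cor:iid}.

\begin{proposition}\label{prop:lower}
Let $0\le s\le a$ and $a+s\ge2$. Let $d\ge C$ and $1\le m\le d$ be integers, and let $d^{-1/2}\le\eta\le(\log d)^{-1/2}$. There is a vector of $p=md$ $U$-statistics of order $a$ with bounded symmetric kernels, based on $n=d^4$ i.i.d.\ observations, such that $g\asymp\sqrt{\log(em)}$, $\Delta_{a,s'}\le C\eta$ for $s'\le s$, all other $\Delta_{a',s'}$ are at most $C\eta/d$, and
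\[
\rho(W,Z)\ge c\min\{1,\ g\,\eta\,L^{(a+s)/2}(\log L)^{-s}\}.
\]
\end{proposition}

For $s=0$ these examples satisfy $\rho(W,Z)\asymp\min\{1,g\Lambda\}$, with $g$ of any order between $1$ and $\sqrt L$. For general $s$, taking $\eta=d^{-1/2}$ shows that the theorem becomes false if the exponent of $L$ in front of $\Delta_{a,s}$ is lowered by any fixed amount.

\subsection{An illustration: Estimation of the average marginal densities}

In \cite[Section 2.3]{IK}, the $X_i$ are i.i.d.\ in $\R^p$ and
\[
\psi_j(x,y)=\binom n2^{-1}\frac1{h_n}K\Big(\frac{x_j-y_j}{h_n}\Big),\qquad h_n\to0.
\]
Under Assumptions 1 and 2 there, $K$ is bounded and integrable, the marginal densities are uniformly bounded, and $\max_j\sigma_j^{-2}=O(\min\{n,n^2h_n\})$. Hence, uniformly in $j$ and in the arguments,
\[
P|\psi_j|=O(n^{-2}),\qquad P(\psi_j^2)=O(n^{-4}h_n^{-1}),\qquad|\psi_j|=O(n^{-2}h_n^{-1}).
\]
Schur's test gives $\|\pi_2\psi_j\|_{\op}\le\|\psi_j\|_{\op}=O(n^{-2})$. By Corollary \ref{cor:iid} with $q=\infty$, we get $\Delta_{1,1}+\Delta_{2,0}=O(n^{-1/2})$ and $\Delta_{2,1}+\Delta_{2,2}=O(n^{-1}h_n^{-1/2})$. Therefore
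\[
\rho(W,Z)=O\Bigg(\sqrt{\frac{L^3}n}+\sqrt{\frac{L^5}{n^2h_n}}\Bigg).
\]
The approximation is valid when $L^3=o(n)$ and $L^5=o(n^2h_n)$. The conditions in \cite{IK} are $\log^7p=o(n)$, $L^8=o(n^2h_n)$ and $h_n\log^{10}p=o(1)$.

\section{Conclusion and Discussion}\label{sec:end}

Theorem \ref{thm:main} identifies the worst-case Gaussian approximation error for $U$-statistics of fixed order, including the power of the logarithm attached to each norm. Two points remain open. We have not replaced $\log(np)$ by $\log p$. This matters only when $p=n^{o(1)}$, and in that range we do not settle the question of \cite{CCKK}. Also, for $s\ge1$ the lower bound in Proposition \ref{prop:lower} differs from the upper bound by a power of $\log L$.

\appendix
\section{Proofs for Section \ref{sec:main}}\label{app:main}

Replacing $W$ by $(W^\top,-W^\top)^\top$ reduces rectangles to orthants $\{x:x\le y\}$, $y\in\R^p$. This leaves $g$ unchanged and changes $L$ by a bounded factor, so we only treat orthants.

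\subsection{A high-dimensional CLT via second-order differences}

Let $X'$ and $X''$ be independent copies of $X=(X_i)_{i=1}^n$. Write $D_i'U$ for the increment of $U$ when $X_i$ is replaced by $X_i'$, and $D_l''U$ for its increment when $X_l$ is replaced by $X_l''$. For a real function $U$ of $X$, define
\[
\HH(U)=(D_l''D_i'U)_{i,l\in[n]},\qquad\tn U=\big\|\|\HH(U)\|_{\op}\big\|_\nu,\qquad\nu=10L.
\]
Since $\HH(U)_{ll}=-D_l''U$, the matrix also controls the first differences. We say that $U$ has \emph{degree at most $r$} if its Hoeffding components $U^{(a)}$ vanish for $a>r$.

\begin{theorem}\label{thm:poincare}
Let $W_1,\dots,W_p$ be centered functions of $X$ with unit variances and degree at most $r$. If $\max_j\tn{W_j}\le\delta$, then $\rho(W,Z)\le C_r\,g\,\delta L$.
\end{theorem}

We also use the following known form of Nazarov's inequality.

\begin{lemma}\label{lem:anti}
If $Z$ is a centered Gaussian vector with unit variances, then $\pr(Z\le y+a\one)-\pr(Z\le y)\le a\,\E\|Z\|_\infty$ for all $y\in\R^p$ and $a>0$.
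\end{lemma}

\subsection{Moment inequalities}

For a centered $U$ of degree at most $r$, put $U^\circ=\sum_aU^{(a)}/a$. This construction is also used in \cite{Dob,IK}. For any function $F$ of $X$, put $G(F)=(\sum_i\E[(D_i'F)^2\mid X])^{1/2}$.

\begin{lemma}\label{lem:basic}
For such $U$ and $F\in L^2$, the following hold.
\begin{enumerate}
\item[(a)] $\E[UF]=\frac12\sum_i\E[D_i'U^\circ D_i'F]$ and $\frac12\E G(U)^2=\sum_aa\|U^{(a)}\|_2^2$.
\item[(b)] $\tn{U^\circ}\le C\tn U$.
\item[(c)] $\|F-\E F\|_\nu\le C\sqrt L\,\|G(F)\|_\nu$ and $\|G(U)\|_\nu\le C(\|U\|_2+\sqrt L\,\tn U)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:matrix}
Let $f$ be a degenerate kernel of order $a$. Put $\theta_0=\|f\|_{\op}$ and $\theta_s=\sup_{\omega\in T^s}\|f(\omega,\cdot)\|_{L^2}$ for $s\ge1$. Then $\tn{J_a(f)}\le C\sum_{s=0}^aL^{(a+s)/2-1}\theta_s$.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $h_1,\dots,h_p$ be kernels of order $a$ with $\max_j\|h_j\|_{L^2}\le\tau_0$. Suppose that $F_s(\omega)=\max_j\|h_j(\omega,\cdot)\|_{L^2}$ satisfies $\int_{\{F_s>\tau_s\}}F_s^2d\mu^s\le\tau_s^2$ for $1\le s\le a$. Then $\E\max_j|J_a(\Pi h_j)|\le C\sum_{s=0}^aL^{(a+s)/2}\tau_s$.
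\end{lemma}

Lemma \ref{lem:max} adapts the maximal inequality of \cite[Appendix A.2]{IK} to index-dependent kernels.

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $\sigma_j=1$. Since $g\ge\sqrt{2/\pi}$, we may also assume $\Lambda\le c$ for a small $c$. Every $\Delta_{a,s}$ is at most $\Lambda/L$. Moreover, $1\le\sum_a\int F_{a,1}^2d\mu\le(n+1)\sum_a\Delta_{a,1}^2$, so errors of order $1/n$ are absorbed by $g\Lambda$.

\paragraph{Step 1.} We truncate the kernels. Let $E_a$ be the set of $\omega\in T^a$ such that $F_{a,|I|}(\omega_I)\le\Delta_{a,|I|}$ for all nonempty $I\subset[a]$. Put
\[
\bar f_{j,a}=\Pi(f_{j,a}1_{E_a}),\qquad\bar W_j=\sum_aJ_a(\bar f_{j,a}),\qquad R=W-\bar W.
\]
Then $f_{j,a}-\bar f_{j,a}=\Pi(f_{j,a}1_{E_a^c})$. A union bound over $I$ gives $\|f_{j,a}1_{E_a^c}\|_{L^2}\le C\sum_{s\ge1}\Delta_{a,s}$. Hence $\|\bar f_{j,a}\|_{\op}\le C\sum_{s\ge0}\Delta_{a,s}$. Also $\|\bar f_{j,a}(\omega,\cdot)\|_{L^2}\le2^s\Delta_{a,s}$ for $\omega\in T^s$. Lemmas \ref{lem:matrix} and \ref{lem:max} now give, with $\delta=C\Lambda/L$,
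\[
\max_j\tn{\bar W_j}\le\delta,\qquad\max_j\|R_j\|_2\le\delta,\qquad\E\|R\|_\infty\le C\Lambda.
\]
In particular $\|\bar W_j\|_2\in[1/2,3/2]$.

Let $(Z,\bar Z)$ be centered Gaussian with the covariance of $(W,\bar W)$. Then $\E\|\bar Z\|_\infty\le Cg$, and $\|Z-\bar Z\|_\infty\le2\sqrt L\delta$ with probability at least $1-1/n$. By Theorem \ref{thm:poincare} and Lemma \ref{lem:anti}, $\rho(\bar W,Z)\le Cg\Lambda$. With $\mathsf m(x)=\max_j(x_j-y_j)$, it remains to prove
\begin{equation}\label{eq:aim}
\pr\big(|\mathsf m(\bar W)|\le\|R\|_\infty\big)\le Cg\Lambda.
\end{equation}

\paragraph{Step 2.} We split $[n]$ into $r+1$ blocks such that $\Var\E[\bar W_j\mid X_B]\ge c$ for every block $B$ and every $j$. Assign the indices to blocks independently and uniformly. The variance in question has mean at least $(r+1)^{-r}/4$. Reassigning $i$ changes it by at most $\iota_i=\frac12\E(D_i'\bar W_j)^2\le\delta^2$, and $\sum_i\iota_i\le C$. By McDiarmid's inequality, it falls below half its mean with probability at most $e^{-c/\delta^2}$. Since $\delta L$ is small, a union bound shows that the required partition exists.

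\paragraph{Step 3.} Fix a block $B$ and let $\mathcal F=\sigma(X_i:i\notin B)$. We show that on an event in $\mathcal F$ of probability at least $1-C/n$,
\begin{equation}\label{eq:cond}
\pr(|\mathsf m(\bar W)|\le x\mid\mathcal F)\le Cg(x+\Lambda)\qquad\text{for all }x\ge0.
\end{equation}
By Markov's inequality, each of the following bounds holds, for all $j,k$, outside an event of probability $C/n$.

First, $\E[\|\HH(\bar W_j)\|_{\op}^\nu\mid\mathcal F]\le(e\delta)^\nu$.

Second, $\Var(U\mid\mathcal F)\le C(\|U\|_2^2+L\delta^2)$ for $U=\bar W_j$ and $U=\bar W_j\pm\bar W_k$. This follows from the Efron--Stein inequality $\Var(U\mid\mathcal F)\le\E[G(U)^2\mid\mathcal F]$ and Lemma \ref{lem:basic}(c).

Third, $\Var(\bar W_j\mid\mathcal F)\ge c$. To see this, let $U=\E[\bar W_j\mid X_B]$ and $F=\Cov(\bar W_j,U\mid\mathcal F)$, so that $\E F=\|U\|_2^2\ge c$. For $l\notin B$, Lemma \ref{lem:basic}(a) gives
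\[
D_l''F=\tfrac12\sum_{i\in B}\E[\HH(\bar W_j)_{il}D_i'U^\circ\mid\mathcal F,X''].
\]
Hence $\|G(F)\|_\nu\le C\delta$ and $\|F-\E F\|_\nu\le C\sqrt L\delta$. So $F\ge\E F/2$ with the required probability, and the Cauchy--Schwarz inequality gives the claim.

Given $\mathcal F$, the vector $\bar W$ has degree at most $r$ in $X_B$, and its second-order difference matrices are submatrices of the $\HH(\bar W_j)$. Its variances lie in $[c,C]$. By the second bound and the Sudakov--Fernique inequality, the centered Gaussian vector with its conditional covariance has expected maximum norm at most $C(g+L\delta)\le Cg$. Theorem \ref{thm:poincare} and Lemma \ref{lem:anti}, applied conditionally, yield \eqref{eq:cond}.

\paragraph{Step 4.} Let $\E_b$ integrate out the $b$-th block. Every Hoeffding term of $R$ misses some block, so $\prod_{b}(I-\E_b)R=0$. Consequently
\[
R=\sum_{b=1}^{r+1}R^b,\qquad R^b=\E_b\prod_{b'<b}(I-\E_{b'})R.
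\]
The vector $R^b$ does not depend on the $b$-th block, and $\E\|R^b\|_\infty\le2^r\E\|R\|_\infty$. Apply \eqref{eq:cond} to that block with $x=(r+1)\|R^b\|_\infty$, take expectations, and sum over $b$. This gives \eqref{eq:aim}.\qed

\subsection{Proof of Corollary \ref{cor:iid}}

Here $f_{j,a}$ is $\binom{n-a}{r-a}\pi_a\psi_j$ times the indicator that the indices are distinct. Each of its integral operators is thus $\binom{n-a}{r-a}$ times the tensor product of an operator of $\pi_a\psi_j$ and a $0$--$1$ matrix of norm at most $n^{a/2}$. This proves the first bound. The second follows from \eqref{eq:Lq}.\qed

\subsection{Proof of Proposition \ref{prop:lower}}

Let $X_i$ consist of the following independent variables, for $k\in[m]$ and $j\in[d]$: a label $b_i$ uniform on $[a]$; Rademacher variables $\epsilon_{ik}$; variables $\zeta_{ij}$ equal to $\pm1$ with probability $a/(2n)$ each and to $0$ otherwise; and symmetric variables $\zeta_{ij}'=\pm\sqrt{a/n}$. Put $S_{jb}=\sum_{i:b_i=b}\zeta_{ij}$ for $b\le s$, and define $S_{jb}$ with $\zeta'_{ij}$ for $b>s$. Set
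\[
G_k=n^{-1/2}\sum_i\epsilon_{ik},\qquad Y_j=\prod_{b=1}^aS_{jb},\qquad W_{jk}=G_k+\eta Y_j.
\]
Each observation has one label, so $Y_j$ is a degenerate $U$-statistic of order $a$. Its kernel is a symmetrized product of $a$ functions of unit norm in $L^2(\mu)$. Of these, $s$ are bounded by $1$ and the others by $\sqrt{a/n}$. The bounds on the $\Delta$'s follow. The $Y_j$ are uncorrelated with a common variance $\varkappa^2\le1$. So $Z_{jk}=N_k+\eta\varkappa N_j'$ with independent standard normal $N_k,N'_j$, and $g\asymp\sqrt{\log(em)}$.

With probability at least $1-1/d$, every label occurs at least $n/(2a)$ times. Given such labels, the $S_{jb}$ are independent. For $b\le s$ and $1\le k\le L$, the probability that $S_{jb}=k$ is at least $e^{-2a}(4k)^{-k}$. Hence $S_{jb}\ge cL/\log L$ with probability at least $d^{-1/(2a)}$. For $b>s$, the Berry--Esseen theorem gives $S_{jb}\ge c\sqrt L$ with at least the same probability. Therefore
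\[
\pr\big(\max_jY_j<z\big)\le1/d+e^{-\sqrt d},\qquad z:=cL^{(a+s)/2}(\log L)^{-s}.
\]
Also $\pr(\max_jN_j'>z/2)\le1/d$, because $a+s\ge2$.

Let $\Phi$ be the standard normal distribution function and choose $x$ with $\Phi(x)^m=1/2$. The Berry--Esseen theorem gives $\pr(\max_kG_k\le x)\le1/2+1/d$. Comparing the two maxima at $x+\eta z$, we obtain
\[
\rho(W,Z)\ge\Phi(x+\eta z/2)^m-1/2-C/d.
\]
We have $m(1-\Phi(x))\asymp1$, and the normal hazard rate is at least $c\sqrt{\log(em)}$ on $[x,\infty)$. So the right side is at least $c\min\{1,g\eta z\}-C/d$. The last term is negligible because $\eta\ge d^{-1/2}$.\qed

\section{Proofs of auxiliary results}\label{app:aux}

For $\theta\in[0,1]$, let $\eta_1,\dots,\eta_n$ be independent Bernoulli$(\theta)$ variables. Let $X^\theta$ be obtained from $X$ by keeping $X_i$ if $\eta_i=1$ and resampling it otherwise. This extra randomness is independent of $(X,X',X'')$.

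\subsection{Proof of Theorem \ref{thm:poincare}}

Write $\Sigma=\Cov W$. Fix $y\in\R^p$ and $\beta\in[L,\sqrt n]$, and put $\kappa=L/\beta$ and $\varepsilon=(np)^{-3}$. Define
\[
M(x)=\frac1\beta\log\sum_je^{\beta(x_j-y_j)},\qquad\phi(z)=\frac1{1+e^{z/\kappa}},\qquad u_t(x)=\E\,\phi(M(x+\sqrt tZ)).
\]
We usually suppress $t\in[0,1]$. Let $\varpi=\nabla M$, which is a probability vector, and set
\begin{gather*}
w_j=-\partial_ju>0,\qquad v=\sum_jw_j,\qquad m_j=\nabla\log w_j,\qquad B_j=-\nabla^2\log w_j,\\
Q_j=w_j(m_jm_j^\top+B_j),\qquad Q=\sum_jQ_j,\qquad\ell_j=\log(w_j+\varepsilon),\qquad\mathcal I=\sum_j\nabla w_j\nabla\ell_j^\top,\\
\omega_{jk}(x)=1_{\{j=k\}}w_j(x)+\E\big[(|\phi'(M)|\varpi_j\varpi_k)(x+\sqrt tZ)\big],\qquad N_k=\sum_j\frac{\omega_{jk}}{w_j}Q_j.
\end{gather*}
Note that $\omega$ is symmetric, $\sum_k\omega_{jk}=2w_j$, $\sum_kN_k=2Q$ and $\partial_jv=\partial_\one w_j$. Since $|\phi''|\le|\phi'|/\kappa$,
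\begin{equation}\label{eq:vlip}
v(x+b)\le e^{\|b\|_\infty/\kappa}v(x).
\end{equation}

\begin{lemma}\label{lem:smooth}
The following hold uniformly in $t$, $x$ and $h,b\in\R^p$.
\begin{enumerate}
\item[(a)] $B_j\succeq0$. Hence $\pm\nabla^2w_j\preceq Q_j$, $\pm\nabla^2\ell_j\preceq2Q_j/w_j$ and $0\preceq\mathcal I\preceq Q$.
\item[(b)] $|\partial_kw_j|\le C\beta\omega_{jk}$ and $Q_j[h]\le C\beta^2\sum_k\omega_{jk}h_k^2$.
\item[(c)] $\pm\partial_b\nabla^2w_j\preceq C\beta\|b\|_\infty Q_j$. If $\|b\|_\infty\le1/\beta$, then $w_j$, $Q_j[h]$ and $N_k[h]$ change by at most a factor $C$ when $x$ is replaced by $x+b$.
\item[(d)] If $\|b\|_\infty\le1/\beta$ and $\Psi\in\{\beta\nabla^2u,\nabla^2v,\mathcal I\}$, then
\[
\big|\{\Psi(x+b)-\Psi(x)\}[e_k,h]\big|\le C\beta\sqrt{N_k(x)[h]\,N_k(x)[b]}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use a superscript $0$ for $t=0$. Then $-\log w_j^0=\chi(M)-\beta(x_j-y_j)$, where $\chi(z)=\beta z-\log|\phi'(z)|$. We have $\beta/2\le\chi'\le2\beta$, $0<\chi''\le\beta^2$ and $|\chi'''|\le\beta\chi''$. Thus
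\[
m_j^0=\beta e_j-\chi'\varpi,\qquad B_j^0[h]=\beta\chi'\sum_k\varpi_k(h_k-\varpi\cdot h)^2+\chi''(\varpi\cdot h)^2.
\]
This gives (a) and (b) at $t=0$. Using $\partial_b\varpi_k=\beta\varpi_k(b_k-\varpi\cdot b)$, we also get $|\partial_bB_j^0[h]|\le C\beta\|b\|_\infty B_j^0[h]$. So $w_j^0$, $\omega_{jk}^0$ and $B_j^0[h]$ change by at most a factor $e^{C\beta\|b\|_\infty}$ under a shift by $b$. For $w_j$ and $\omega_{jk}$, this property and the first bound in (b) pass to all $t$ by averaging.

Let $AA^\top=t\Sigma$, let $N$ be standard normal in $\R^p$, and put $x'=x+AN$. We claim that
\begin{equation}\label{eq:var}
(w_jB_j)(x)[h]=\inf_{\varphi\in C_c^\infty}\E\Big[w_j^0(x')\Big\{B_j^0(x')[h+A\nabla\varphi(N)]+|\nabla\varphi(N)|^2+\|\nabla^2\varphi(N)\|_{\rm HS}^2\Big\}\Big].
\end{equation}
Let $\tilde\E$ refer to the law $e^{-\Xi(z)}dz$ of $N$ tilted by $w_j^0(x')$, and let $\mathcal A=\Delta-\nabla\Xi\cdot\nabla$. Differentiation gives $B_j[h]=\tilde\E B_j^0[h]-\widetilde{\Var}f$, where $f=-m_j^0(x')\cdot h$. The space $\mathcal AC_c^\infty$ is dense among centered functions in $L^2(e^{-\Xi})$. Indeed, a function $k$ orthogonal to it is smooth with $\mathcal Ak=0$. Then $\tilde\E|\nabla(\vartheta k)|^2=\tilde\E[k^2|\nabla\vartheta|^2]$ for every cutoff $\vartheta$, which forces $k$ to be constant. Hence
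\[
\widetilde{\Var}f=\sup_\varphi\tilde\E\big[2f\mathcal A\varphi-(\mathcal A\varphi)^2\big].
\]
Integration by parts gives $\tilde\E[f\mathcal A\varphi]=-\tilde\E B_j^0[h,A\nabla\varphi]$. Bochner's identity gives $\tilde\E(\mathcal A\varphi)^2=\tilde\E[\|\nabla^2\varphi\|_{\rm HS}^2+|\nabla\varphi|^2+B_j^0[A\nabla\varphi]]$. This proves \eqref{eq:var}.

All terms in \eqref{eq:var} are nonnegative, which gives (a). The choice $\varphi=0$ and the Cauchy--Schwarz inequality give $Q_j(x)\preceq\E Q_j^0(x')$, and (b) follows. Each functional in \eqref{eq:var} changes by at most a factor $e^{C\beta\|b\|_\infty}$ under a shift by $b$, and so does the infimum. Thus $\pm\partial_b(w_jB_j)\preceq C\beta\|b\|_\infty Q_j$. Moreover,
\[
\partial_b\{w_j(m_j\cdot h)^2\}=w_j(m_j\cdot b)(m_j\cdot h)^2-2w_j(m_j\cdot h)B_j[b,h].
\]
By (a) and (b), this is at most $C\beta\|b\|_\infty Q_j[h]$ in absolute value. Since $\nabla^2w_j=w_j(m_jm_j^\top-B_j)$, Gr\"onwall's inequality completes the proof of (c).

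By (c), it suffices for (d) to bound $\partial_b\Psi[e_k,h]$ at a single point. For the first two choices of $\Psi$ it equals $-\beta\nabla^2w_k[b,h]$ and $\partial_\one\nabla^2w_k[b,h]$. These are covered by (a), (c) and $Q_k\preceq N_k$. For the third, put $z_j=\partial_h\ell_j$. Since $\partial_kw_j=\partial_jw_k$,
\[
\partial_b\mathcal I[e_k,h]=\nabla^2w_k[b,z]+\sum_j\partial_kw_j\,\nabla^2\ell_j[b,h].
\]
We have $z_j^2\le Q_j[h]/w_j$, so $Q_k[z]\le C\beta^2N_k[h]$ by (b). This bounds the first term. The second is bounded by (a), (b) and the Cauchy--Schwarz inequality.
\end{proof}

The function $z\mapsto1/(1+z^{1/L})$ is completely monotone, so it is the Laplace transform of a positive random variable $\zeta$. With independent standard exponential variables $E_j$, this gives
\begin{equation}\label{eq:mix}
\phi(M(x))=\pr\big(x_j\le y_j+\beta^{-1}\log(E_j/\zeta)\text{ for all }j\big).
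\end{equation}
Thus $u_t$ is a mixture of Gaussian orthant probabilities. The next lemma rests on Nazarov's normal cone argument \cite{Naz}. Related angle-weighted estimates are used in \cite{CCKK}.

\begin{lemma}\label{lem:ridge}
Let $t>0$, and suppose $|h_j+h_k|\le\sqrt{L(1+\Sigma_{jk})}+\kappa$ for all $j,k$. Then
\[
|h\cdot\nabla v(x)|\le\frac{CL}{\sqrt t}\Big(v(x)+\int_0^1v\big(x-a\sqrt{t/L}\,\one\big)da\Big)+\frac Cn.
\]
\end{lemma}

\begin{proof}
We have $\|h\|_\infty\le C\sqrt L$. If $t\le1/n$, the claim follows from \eqref{eq:vlip} and $1/\kappa\le\sqrt n$. Let $t\ge1/n$, and let $\Sigma_j$ be the $j$-th column of $\Sigma$. From $\partial_jv=\partial_\one w_j$ and $\Sigma_{jj}=1$,
\[
h\cdot\nabla v=\sum_jh_j\partial_{\Sigma_j}w_j-\sum_{j<k}(h_j+h_k)(1-\Sigma_{jk})\partial_j\partial_ku.
\]
Gaussian integration by parts gives $\partial_{\Sigma_j}w_j=t^{-1/2}\E[Z_jw_j^0(x+\sqrt tZ)]$. Splitting at $|Z_j|=5\sqrt L$ bounds the first sum by $CLv/\sqrt t+C/n$. In the second sum $\partial_j\partial_ku\ge0$, and $\kappa\sum_{j<k}\partial_j\partial_ku\le CLv$ by Lemma \ref{lem:smooth}(b). It therefore suffices to prove
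\begin{equation}\label{eq:ridge}
\sum_{j<k}(1-\Sigma_{jk})\sqrt{1+\Sigma_{jk}}\,\partial_j\partial_ku(x)\le\frac{CL}t\big\{u(x-\sqrt{t/L}\,\one)-u(x)\big\}+\frac{Cp^2e^{-12L}}t.
\end{equation}

By continuity we may assume that $\Sigma$ is invertible, with $\Sigma_{jk}=n_j\cdot n_k$ for linearly independent unit vectors $n_j\in\R^p$. By \eqref{eq:mix} we may replace $u(x)$ by the standard Gaussian measure of a polyhedron $\mathcal P=\{z:n_j\cdot z\le(y_j'-x_j)/\sqrt t\text{ for all }j\}$. Let $\gamma_{jk}$ be the integral of the Gaussian density over the ridge $\mathcal P_{jk}$ on which constraints $j$ and $k$ are active. The left side of \eqref{eq:ridge} equals $t^{-1}\sum_{j<k}\sqrt{1-\Sigma_{jk}}\,\gamma_{jk}$.

Consider the sets
\[
\mathcal P_{jk}+\{z=\alpha n_j+\alpha'n_k:\alpha,\alpha'>0,\ |z|\le L^{-1/2}\}.
\]
They are disjoint, by uniqueness of the nearest point in $\mathcal P$. They lie outside $\mathcal P$ and within distance $L^{-1/2}$ of it, so their total measure is at most the expression in braces in \eqref{eq:ridge}. All points of $\mathcal P_{jk}$ have the same projection $z_{jk}$ on the span of $n_j,n_k$. If $|z_{jk}|>5\sqrt L$, then $\gamma_{jk}\le e^{-12L}$. Otherwise the Gaussian density varies by a bounded factor over the sector, whose angle is at least $\sqrt{1-\Sigma_{jk}}$. The set then has measure at least $cL^{-1}\sqrt{1-\Sigma_{jk}}\,\gamma_{jk}$. This proves \eqref{eq:ridge}.
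\end{proof}

We now prove the theorem in five steps.

\paragraph{Step 1.} We fix the parameters. Let $Y=(W_j^\circ)_{j\in[p]}$. Use Lemma \ref{lem:basic}(b) and Markov's inequality, and multiply $\delta$ by a constant. We may then assume that, for $U\in\{W,Y\}$, the variables
\[
\max_j\|\HH(U_j)\|_{\op},\qquad\max_i\|D_i'U\|_\infty,\qquad\max_l\|D_l''U\|_\infty
\]
have $L^\nu$ norm at most $\delta$, and exceed $\delta$ with probability at most $(np)^{-k_0}$. Here $k_0$ is a universal constant as large as we need.

The Efron--Stein inequality gives $\delta\ge n^{-1/2}$. For a large constant $K$, put
\[
\lambda=K\delta,\qquad\beta=\frac1{K^2\delta},\qquad\kappa=K^2\delta L.
\]
We may assume $\kappa\le1$, since otherwise the theorem is trivial. Then $L\le\beta\le\sqrt n$. Until the last line of the proof, constants do not depend on $K$.

Pointwise estimates below are made on the event where the above variables are at most $\delta$. Off this event, each expression is bounded by a fixed power of $np$ times a cubic polynomial in these variables. By H\"older's inequality it contributes $O(1/n)$ to expectations.

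Put $c_t=\sqrt{1-t}$ and
\[
\Theta=\sup_{t\in[0,1],\,y\in\R^p}\E\,v_t(c_tW)<\infty.
\]

\paragraph{Step 2.} We construct the shifted test function. Fix a sign $\varsigma=\pm1$ and let $\ell=(\ell_j)_j$. By Lemma \ref{lem:smooth}(b), $\lambda\ell$ is Lipschitz in the maximum norm with constant $C/K\le1/2$. So the equation
\[
x=\xi+\varsigma\lambda\ell(\xi)
\]
has a unique solution $\xi$, which is $C^1$ in $(t,x)$ and $2$-Lipschitz in $x$. Since $|\ell_j|\le3L$, we have $\|\xi-x\|_\infty\le3\lambda L\le\kappa$. Define
\[
V_t(x)=u_t(\xi)-\varsigma\lambda\sum_j\int_0^{w_j(\xi)}\frac z{z+\varepsilon}dz.
\]
The differential of the $j$-th integral is $w_j\,d\ell_j$. Hence $dV=\partial_tu\,dt-\sum_jw_j\,dx_j$, that is,
\begin{equation}\label{eq:env}
\nabla V_t(x)=\nabla u_t(\xi),\qquad\partial_tV_t(x)=\tfrac12\langle\Sigma,\nabla^2u_t(\xi)\rangle.
\end{equation}
By \eqref{eq:vlip},
\begin{equation}\label{eq:close}
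|V_t(x)-u_t(x)|\le C\lambda L\,v_t(x).
\end{equation}

From now on $\xi$ is the solution for $x=c_tW$, and functions are evaluated at $\xi$. Let $D$ be $D_i'$ or $D_i''$. Then $\|D\xi\|_\infty\le2\delta\le1/\beta$ and $D\xi-c_tDW=-\varsigma\lambda D\ell$. Lemma \ref{lem:smooth}(c) gives $w_j(D\ell_j)^2\le CQ_j[D\xi]$. Part (b) then gives $Q[D\xi-c_tDW]\le CK^{-2}Q[D\xi]$. For large $K$ it follows that
\begin{equation}\label{eq:chain}
Q[D\xi]\le4c_t^2Q[DW],\qquad Q[D\xi-c_tDW]\le CK^{-2}c_t^2Q[DW].
\end{equation}

\paragraph{Step 3.} We replace random covariance matrices by their means. For $U,U'\in\{W,Y\}$, put
\[
\Gamma_{UU'}(X)=\tfrac12\sum_i\E[D_i'U(D_i'U')^\top\mid X],\qquad
\mathcal Q=\max_{U\in\{W,Y\}}\sup_{\theta\in[0,1]}\E\langle\Gamma_{UU}(X^\theta),Q\rangle.
\]
Lemma \ref{lem:basic}(a) gives $\E\Gamma_{YW}=\Sigma$ and $\E\Gamma_{UU}\preceq r\Sigma$. We claim that, for $\Psi$ as in Lemma \ref{lem:smooth}(d) and all $\theta$,
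\begin{equation}\label{eq:dec}
\big|\E\langle\Gamma_{UU'}(X^\theta)-\E\Gamma_{UU'},\Psi\rangle\big|\le C\delta\beta\mathcal Q+C/n.
\end{equation}

The left side vanishes at $\theta=0$. For functions $F_1,F_2$ of $X$,
\[
\frac d{d\theta}\E[F_1(X^\theta)F_2(X)]=\frac1{2\theta}\sum_l\E\big[\eta_l\,(D_l''F_1)(X^\theta)\,(D_l''F_2)(X)\big].
\]
Apply this to the entries of $\Gamma_{UU'}$ and $\Psi$, and expand $D_l''(ab)=aD_l''b+bD_l''a+D_l''a\,D_l''b$. On $\{\eta_l=1\}$, exchanging $X_l$ and $X_l''$ changes the sign of every $D_l''$. So the term with three such differences has mean zero. The derivative is therefore
\[
\frac1{4\theta}\E\sum_{k,l}\eta_l\,(D_l''\Psi)[e_k,h_{kl}],\qquad h_{kl}=\sum_i\HH(U_k)_{il}D_i'U',
\]
plus the same expression with $U$ and $U'$ exchanged. Here $h_{kl}$ is evaluated at $X^\theta$.

The matrix $N_k$ does not depend on $l$, so
\[
\sum_lN_k[h_{kl}]\le\|\HH(U_k)\|_{\op}^2\sum_iN_k[D_i'U'(X^\theta)].
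\]
By Lemma \ref{lem:smooth}(d), the identity $\sum_kN_k=2Q$ and \eqref{eq:chain}, the sum over $k,l$ is at most
\[
C\delta\beta\Big(\sum_iQ[D_i'U'(X^\theta)]\Big)^{1/2}\Big(\sum_l\eta_lQ[D_l''W]\Big)^{1/2}
\]
in absolute value. The $\eta_l$ are independent of $(X,X'')$, so this has expectation at most $C\delta\beta\sqrt\theta\,\mathcal Q$. The exceptional event contributes $O(\sqrt\theta/n)$, since each summand contains a factor $\eta_l$. Integrating $\theta^{-1/2}$ proves \eqref{eq:dec}.

Next, note that
\[
Q=2\mathcal I-\nabla^2v+2\sum_j\frac{\varepsilon w_j}{w_j+\varepsilon}m_jm_j^\top.
\]
As $\|m_j\|_1\le C\beta$, the last sum contributes $O(1/n)$ when paired with $\Gamma_{UU}$ or $\Sigma$. Hence \eqref{eq:dec} gives $\mathcal Q\le r\E\langle\Sigma,Q\rangle+CK^{-2}\mathcal Q+C/n$. With $I=\E\langle\Sigma,\mathcal I\rangle\ge0$, we conclude that
\begin{equation}\label{eq:Q}
\mathcal Q\le C\big(I+|\E\langle\Sigma,\nabla^2v\rangle|+1/n\big).
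\end{equation}

\paragraph{Step 4.} We integrate by parts. Let $F\in\{\beta u,v\}$. By Lemma \ref{lem:basic}(a),
\[
\E[W\cdot\nabla F]=\tfrac12\sum_i\E[D_i'Y\cdot D_i'\nabla F].
\]
Write $D=D_i'$ and $q_i=c_t(Q[DW]+Q[DY])$, so that $\sum_i\E q_i\le4c_t\mathcal Q$. Lemma \ref{lem:smooth} gives $\pm\nabla^2\partial_jF\preceq C\beta Q_j$. Taylor's formula and \eqref{eq:chain} then give
\[
DY\cdot D\nabla F=\nabla^2F[DY,D\xi]+O(\delta\beta q_i).
\]
For $F=v$, the bounds $\pm\nabla^2v\preceq Q$ and \eqref{eq:chain} give
\[
\nabla^2v[DY,D\xi]=c_t\nabla^2v[DY,DW]+O(q_i/K).
\]
For $u$ we have the exact identity
\[
\nabla^2u[DY,D\xi]=c_t\nabla^2u[DY,DW]+\varsigma\lambda\sum_j(\nabla w_j\cdot DY)D\ell_j.
\]
Here $D\ell_j=\nabla\ell_j\cdot D\xi+O(Q_j[D\xi]/w_j)$ and $|\nabla w_j\cdot DY|\le C\delta\beta w_j$. So the last sum equals
\[
\mathcal I[DY,D\xi]+O(\delta\beta q_i)=c_t\mathcal I[DY,DW]+O(q_i/K).
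\]
Now sum over $i$, take expectations, and use \eqref{eq:dec} with $\theta=1$ to replace $\Gamma_{YW}$ by $\Sigma$. Since $\lambda/K=\delta$, we obtain
\begin{align}
\E[W\cdot\nabla v]&=c_t\big\{\E\langle\Sigma,\nabla^2v\rangle+O(\mathcal Q/K)\big\}+O(1/n),\label{eq:ibpv}\\
\E[W\cdot\nabla u]&=c_t\big\{\E\langle\Sigma,\nabla^2u\rangle+\varsigma\lambda I+O(\delta\mathcal Q)\big\}+O(1/n).\label{eq:ibpu}
\end{align}

Lemma \ref{lem:basic}(c) gives $\|W_j+W_k\|_\nu\le C(\sqrt{L(1+\Sigma_{jk})}+L\delta)$. So Lemma \ref{lem:ridge} applies to $h=W/C$, outside an event whose contribution is $O(1/n)$. By \eqref{eq:vlip}, $\E v(\xi-a\one)\le e\Theta$ for all $a$. Thus $|\E[W\cdot\nabla v]|\le CL\Theta/\sqrt t+C/n$. Combining this with \eqref{eq:Q} and \eqref{eq:ibpv}, for large $K$,
\begin{equation}\label{eq:Q2}
\mathcal Q\le CI+\frac C{c_t}\Big(\frac{L\Theta}{\sqrt t}+\frac1n\Big),\qquad0<t<1.
\end{equation}

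\paragraph{Step 5.} We interpolate. By \eqref{eq:env}, \eqref{eq:ibpu} and \eqref{eq:Q2},
\[
\varsigma\frac d{dt}\E V_t(c_tW)\le-\frac\lambda2I+C\delta\mathcal Q+\frac C{nc_t}\le\frac{C\delta L\Theta}{\sqrt{t(1-t)}}+\frac C{nc_t}.
\]
In the last step, $\lambda I/2=K\delta I/2$ absorbs the term $C\delta I$. Integrate from $t$ to $1$, use \eqref{eq:close}, and take both signs $\varsigma$. This gives
\begin{equation}\label{eq:final}
|\E u_t(c_tW)-u_1(0)|\le C(\lambda L\Theta+1/n)\qquad\text{for all }t\text{ and }y.
\end{equation}

By \eqref{eq:vlip}, $\kappa v_t(x)\le2\{u_t(x-\kappa\one)-u_t(x)\}$. By \eqref{eq:mix} and Lemma \ref{lem:anti}, $u_1(-\kappa\one)-u_1(0)\le g\kappa$. Applying \eqref{eq:final} at $y$ and at $y+\kappa\one$, we get
\[
\kappa\Theta\le2g\kappa+C\kappa\Theta/K+C/n.
\]
Hence $\Theta\le Cg$ for large $K$.

Finally, $|M(x)-\max_j(x_j-y_j)|\le\kappa$ implies $|1_{\{x\le y\}}-u_0(x)|\le C\kappa v_0(x)$. Use this for $W$ and for $Z$, together with \eqref{eq:final} at $t=0$. We obtain $|\pr(W\le y)-\pr(Z\le y)|\le C\kappa g=CK^2g\delta L$.\qed

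\subsection{Proof of Lemmas \ref{lem:anti} and \ref{lem:basic}}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
Let $\mathsf m(x)=\max_j(x_j-y_j)$. Let $A_j$ be the set on which $\mathsf m>0$ and $j$ is the first index attaining the maximum. Since $\Sigma_{jk}\le1=\Sigma_{jj}$, if $\mathsf m(Z)>-a$ with first maximizer $j$, then $Z+a\Sigma_j\in A_j$. The Cameron--Martin formula gives
\[
\pr(-a<\mathsf m(Z)\le0)\le\sum_j\E\big[(e^{aZ_j-a^2/2}-1)1_{A_j}(Z)\big]\le\E e^{a\|Z\|_\infty}-1.
\]
This holds for every $y$. Divide an interval of length $a$ into $k$ equal parts and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $\E_i$ integrate out $X_i$. Part (a) follows from $\frac12\E[D_i'UD_i'F]=\E[(U-\E_iU)F]$ and $\sum_i(I-\E_i)U^{(a)}=aU^{(a)}$.

For (b), let $T_\theta U=\E[U(X^\theta)\mid X]=\sum_a\theta^aU^{(a)}$. Then $\HH(T_\theta U)$ is the conditional mean, given $(X,X',X'')$, of the matrix $(\eta_i\eta_l\HH(U)_{il}(X^\theta))_{i,l}$. Hence $\tn{T_\theta U}\le\tn U$. By inverting a Vandermonde matrix, $U^\circ$ is a fixed linear combination of $T_{1/r}U,\dots,T_{r/r}U$.

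For (c), Theorem 2 of \cite{BBLM} states that
\[
\|(F-\E F)_+\|_\nu\le C\sqrt\nu\,\Big\|\Big(\sum_l\E[(D_l''F)_-^2\mid X]\Big)^{1/2}\Big\|_\nu.
\]
Applied to $\pm F$, it gives the first bound. For the second we use an argument from higher-order concentration (cf.\ \cite{BGS}). Given $X$, the number $G(U)$ is the norm of $(D_i'U)_i$ in the space of square-integrable $\R^n$-valued functions of $X'$. Let $e$ be the unit vector in this direction. By convexity, $D_l''G(U)\ge\E[(\HH(U)^\top e)_l\mid X,X'']$. Hence
\[
\sum_l(D_l''G(U))_-^2\le\E[\|\HH(U)\|_{\op}^2\mid X,X''].
\]
Apply the quoted inequality to $G(U)$, and note that $\E G(U)\le\sqrt{2r}\|U\|_2$ by (a).
\end{proof}

\subsection{Proof of Lemmas \ref{lem:matrix} and \ref{lem:max}}

Both proofs start from the decoupling inequality \cite[Theorem 3.1.1]{PG}. It bounds the moments of a Banach-valued $U$-statistic of order $a$ with index-dependent kernels, up to a constant, by those of the same sum with the $k$-th argument drawn from an independent copy $X^k$ of the sample. Write $\mu_k=\sum_i\delta_{(i,X_i^k)}$.

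\begin{proof}[Proof of Lemma \ref{lem:matrix}]
We iterate the noncommutative Khintchine inequality, as in \cite{BLNH}. For a random operator $A$, let $[A]_\nu=(\E\|A\|_{S_\nu}^\nu)^{1/\nu}$, where $S_\nu$ is the Schatten class. Let $\mathrm{col}(A_i)$ denote the operators $A_i$ stacked in a column. For independent centered $A_i$, symmetrization and the noncommutative Khintchine inequality \cite{LP,Pis} give
\begin{equation}\label{eq:nck}
\Big[\sum_iA_i\Big]_\nu\le C\sqrt\nu\,\big([\mathrm{col}(A_i)]_\nu+[\mathrm{col}(A_i^*)]_\nu\big).
\end{equation}
For independent $A_1,\dots,A_n$, not necessarily centered, we also have
\begin{equation}\label{eq:rud}
[\mathrm{col}(A_i)]_\nu\le C\Big\|\Big(\sum_i\E A_i^*A_i\Big)^{1/2}\Big\|_{S_\nu}+C\sqrt\nu\max_i[A_i]_\nu.
\end{equation}
This follows by Rudelson's argument \cite{Rud}. Put $B_i=A_i^*A_i$, $k=\nu/2$, $x=[\sum_iB_i]_k$ and $z=(\sum_i[B_i]_k^k)^{1/k}$. H\"older's inequality gives $\|\sum_iB_i^2\|_{S_{k/2}}\le\|\sum_iB_i\|_{S_k}(\sum_i\|B_i\|_{S_k}^k)^{1/k}$. So symmetrization and the Khintchine inequality give $x\le\|\sum_i\E B_i\|_{S_k}+C\sqrt{kxz}$. Solving for $x$ and using $n^{1/\nu}\le e$ proves \eqref{eq:rud}.

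Let $a\ge2$. The off-diagonal part of $\HH(J_a(f))$ is a signed sum of four matrix-valued $U$-statistics in the variables $(X_i,X_i',X_i'')$. After decoupling, each is a constant times the integral operator from $L^2(\mu_2)$ to $L^2(\mu_1)$ with kernel $\int f\,d\mu_3\cdots d\mu_a$.

Apply \eqref{eq:nck} conditionally to the copies $3,\dots,a$ in turn. Each application costs $C\sqrt\nu$ and moves one argument of $f$ to the row or the column side. Then apply \eqref{eq:rud} conditionally to all $a$ copies, taking adjoints for column arguments. Each application either replaces $\mu_k$ by $\mu$ at cost $C$, or fixes the $k$-th argument at cost $C\sqrt\nu$.

If $s\ge1$ arguments end up fixed, the resulting Schatten norm is at most the Hilbert--Schmidt norm, and hence at most $\theta_s$. If none is fixed, it is at most $\theta_0^{1-2/\nu}(\sqrt n\theta_1)^{2/\nu}\le e\max\{\theta_0,\theta_1\}$. The total is at most $C\sum_s\nu^{(a-2+s)/2}\theta_s$.

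For any $a\ge1$, the $l$-th diagonal entry is $J_{a-1}(f((l,X_l),\cdot))-J_{a-1}(f((l,X_l''),\cdot))$. Condition on $X_l,X_l''$ and apply the same two steps to the remaining $a-1$ arguments. This bounds its $L^\nu$ norm by $C\sum_{s\ge1}\nu^{(a-1)/2+(s-1)/2}\theta_s$. The maximum over $l$ costs a factor $n^{1/\nu}\le e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Decouple, and symmetrize each copy in turn. The symmetrization removes $\Pi$. Hypercontractivity of Rademacher chaos \cite[Section 3.2]{PG} then gives
\[
\E\max_j|J_a(\Pi h_j)|\le CL^{a/2}\Big(\E\max_j\int h_j^2\,d\mu_1\cdots d\mu_a\Big)^{1/2}.
\]
For independent nonnegative vectors $(V_{ij})_{j\le N}$, Lemma 9 of \cite{CCK15} states that
\[
\E\max_j\sum_iV_{ij}\le C\Big(\max_j\sum_i\E V_{ij}+\log(eN)\,\E\max_{i,j}V_{ij}\Big).
\]
Apply it conditionally to each copy in turn, adding the indices already fixed to the maximum, so that $N\le pn^a$. The expectation in parentheses is then at most $C\tau_0^2+C\sum_{s\ge1}L^s\,\E\max F_s^2$, where the maximum runs over the points $((i_1,X^1_{i_1}),\dots,(i_s,X^s_{i_s}))$. Finally, $\E\max F_s^2\le\tau_s^2+\int_{\{F_s>\tau_s\}}F_s^2d\mu^s\le2\tau_s^2$.
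\end{proof}

\end{document}
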